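# Quantum-limited critical metrology at fast scanning rates in collectively pumped superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms subject to collective decay and collective pumping undergo a first-order transition when the pump rate $w$ crosses the decay rate $\gamma$. Shimshi and Shahmoon located this point from the hysteresis of a scan at rate $r$, with a numerically fitted error $\propto r^{0.17}/N$ for $N$ atoms. We show that the power-law penalty can be removed. For the same scan and observable, a different estimator has error $\propto\sqrt{\ln r}/N$ and attains the quantum Cramér–Rao bound of that scan. If the scan direction is chosen from coarse one-bit readings of the inversion, the logarithm disappears too. The time-averaged pump then gives the critical point with error $\sqrt{8\gamma/T}/N$ in time $T$. This is the limit for all pump-controlled protocols, prefactor included, and it can be reached from the ground state in a time far below the inverse Liouvillian gap. We also derive the asymptotic hysteresis laws, which show that the fitted exponents are pre-asymptotic.

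---

A system near a phase transition responds strongly to small changes of its parameters, which makes it a natural sensor [1]. Two costs offset this advantage. Relaxation near the transition is slow [2], and the sensitive region is so narrow that it must first be found [3].

Shimshi and Shahmoon [4] addressed both costs by scanning a collectively pumped superradiant ensemble rapidly through its transition. They estimated the critical point from the zero crossings of the hysteresis loop. Their numerics gave an error $\propto r^\alpha/N$, with $\alpha\approx0.38$ for one loop and $\alpha\approx0.17$ for repeated loops in a fixed time. It was left open whether this loss is intrinsic to fast scanning.

Related work does not settle the question. The model has been solved exactly for a constant pump [5]. Precision bounds $\propto1/(N\sqrt T)$ for collective dissipation are known, and are saturated by detecting every jump and continually re-preparing a Dicke state [6]. Rotating the spin after every detected photon gives the same scaling for photon counting [7]. A critical sensor that stays optimal with a noisy detector was recently found for a parametric resonator in its stationary regime [8].

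Here we determine the optimal precision for fixed and for feedback-steered fast scans. For the fixed scan of Ref. [4], the optimal exponents are $1/4$ and $0$, up to logarithms. For a steered scan, we prove a finite-$N$ error bound that approaches the quantum limit. It requires no coherent control, no prepared entangled state and no detection of single jumps. All results are analytical, and the proofs are completed in the End Matter.

*Model and estimation task.*—The atoms obey [4]

$$
\dot{\hat\rho}=\gamma\,\mathcal D_{\hat J_-}[\hat\rho]+w(t)\,\mathcal D_{\hat J_+}[\hat\rho],\tag{1}
$$

where $\mathcal D_{\hat A}[\hat\rho]=\hat A\hat\rho\hat A^\dagger-\frac12\{\hat A^\dagger\hat A,\hat\rho\}$ and the total spin is $N/2$. The excitation number $n=J_z+N/2$ is a Markov chain. It jumps up at rate $wa_{n+1}$ and down at rate $\gamma a_n$, where $a_n=n(N+1-n)$. Nondemolition measurements of $\hat J_z$ leave this chain unchanged. Along each trajectory,

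$$
dn=(wa_{n+1}-\gamma a_n)\,dt+dM,\qquad d\mathcal V=(wa_{n+1}+\gamma a_n)\,dt,\tag{2}
$$

where $M$ is a martingale and $\mathcal V$ is its predictable quadratic variation.

In the cavity realization of Ref. [4], $w=\gamma_ru$. Here $u$ is set by the pump laser and $\gamma_r$ is an auxiliary decay rate. Neither $\gamma$ nor $\gamma_r$ is known precisely, and the task is to find the critical setting $u_c=\gamma/\gamma_r$. We quote the error in units of pump rate, $\Delta w=\gamma_r\Delta u_c$. As in Ref. [4], the scanning speed is $|\dot w|=r\Delta w_0$, where $\Delta w_0=\sqrt{12}\gamma/N$ is the single-shot steady-state error. We write $R=r/\gamma$.

*Precision limit.*—Let $\mathcal N$ be the mean total number of jumps during an experiment. The method of Refs. [6,9] gives, for every locally unbiased estimator of $u_c$,

$$
\Delta w\ge 2\gamma/\sqrt{\mathcal N}.\tag{3}
$$

This allows ancillas, feedback, and any measurement of the atoms and the emitted light.

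We call a protocol pump-controlled if $n$ changes only through Eq. (1). Its initial state and feedback law are arbitrary. Upward jumps then outnumber downward jumps by at most $N$. Since $a_n\le(N+1)^2/4$, such a protocol of duration $T$ obeys

$$
\Delta w\ge\gamma\sqrt{\frac{8}{(N+1)^2\gamma T+2N}}\simeq\frac1N\sqrt{\frac{8\gamma}{T}},\tag{4}
$$

where the last form requires $N\gg1$ and $N\gamma T\gg1$. The van Trees inequality [10] extends this leading-order bound to biased estimators, averaged over a smooth prior much wider than $\Delta w$. Even unrestricted coherent control with an exactly known $\gamma_r$ can gain at most a factor $\sqrt2$ over Eq. (4) [6].

*Hysteresis at fast scanning.*—Let $z_0\approx0.610$ solve $ze^zE_1(z)=1/2$, where $E_1$ is the exponential integral. Define

$$
v=N|\dot w|=\sqrt{12}\,\gamma r,\quad L=\ln\frac{v}{2\pi z_0^2\gamma^2}\approx\ln(1.48R),\quad \Lambda_*=\sqrt{vL},\quad t_*=\sqrt{L/v}.\tag{5}
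$$

The fixed scan starts from the ground state and runs back and forth between $\gamma-A_1\Lambda_*/N$ and $\gamma+A_2\Lambda_*/N$. The constants $A_{1,2}>1$ need not be equal, and we set $A=(A_1+A_2)/2$. A sequence of $K$ one-way passes takes a time $T=2KAt_*$. For this scan, $\simeq$ refers to the limit $R\to\infty$ with $RL/N^2\to0$.

Let $w^\pm$ be the pump rates at which $\langle\hat J_z\rangle$ vanishes on upward and downward passes. Their errors are $\Delta w^\pm=\sqrt{\operatorname{Var}\hat J_z}/|d\langle\hat J_z\rangle/dw|$. We find

$$
w^\pm-\gamma\simeq\pm\frac{\sqrt{vL}}{N},\qquad
\Delta w^\pm\simeq\frac{\sqrt{2z_0-1}}{1-z_0}\,\frac1N\sqrt{\frac vL}.\tag{6}
$$

The mechanism is familiar from lasers swept through threshold [11]. A small random seed is amplified until the system switches, and the randomness of the seed becomes timing jitter.

Both quantities in Eq. (6) have exponent $1/2$ in $r$, whereas Ref. [4] fitted $0.58$ and $0.38$. The local log-log slopes of Eq. (6) are $1/2\pm1/(2L)$. At $R=100$ these are $0.60$ and $0.40$, close to the fits. The repeated-loop error $\Delta w^\pm/\sqrt K$ of Ref. [4] therefore grows asymptotically as $(R/L)^{1/4}$ at fixed $T$.

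*Metrology with the full loop.*—The timing jitter can be cancelled using the same population record. Integrating Eq. (2) and dropping $M$ gives a martingale estimating equation [12], whose solution we call the balance estimator:

$$
\tilde\gamma=\frac{\int_0^Tw\,a_{n+1}\,dt-(n_T-n_0)}{\int_0^Ta_n\,dt}
=\gamma-\frac{M_T}{\int_0^Ta_n\,dt}.\tag{7}
$$

This is essentially the pump rate averaged with the superradiant intensity as weight. A late switch occurs at a larger $|w-\gamma|$, but it is also proportionally faster and so carries less weight. The two effects cancel, leaving only the shot noise $M_T$.

We show in the End Matter that each pass contributes $N^2/\Lambda_*$ to the denominator and $2\gamma N^2/\Lambda_*$ to $\mathcal N$. For any $K\ge1$, which may grow with $R$, the error $\tilde\gamma-\gamma$ is then asymptotically a centered Gaussian of width

$$
\Delta w\simeq\frac1N\sqrt{\frac{2\gamma\Lambda_*}{K}}=\frac2N\sqrt{\frac{AL\gamma}{T}}\simeq\frac{2\gamma}{\sqrt{\mathcal N}}.\tag{8}
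$$

One pass thus gives $\Delta w\propto(r\ln r)^{1/4}/N$, and a fixed total time gives $\Delta w\propto\sqrt{\ln r}/N$. The last form in Eq. (8) saturates Eq. (3), so even full access to the emitted light could not improve on it.

When Eq. (7) is written for $u_c$, the unknown $\gamma_r$ enters only through the term $(n_T-n_0)/\gamma_r$. A fractional calibration error much smaller than $\sqrt{K\gamma/\Lambda_*}$ is harmless. This requirement is independent of $N$.

*Metrology with a steered scan.*—The factor $AL$ in Eq. (8) arises because the atoms radiate strongly during only a fraction $\sim1/(AL)$ of each pass. We remove it by reversing the scan whenever the atoms move away from half inversion.

The analysis rests on a variable that responds exactly linearly to the pump. With the harmonic numbers $H_n=\sum_{k=1}^n1/k$, define

$$
\ell_n=H_n-H_{N-n},\qquad \ell_n-\ell_{n-1}=\frac{N+1}{a_n}.\tag{9}
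$$

Near half inversion, $\ell\approx4J_z/N$. The step sizes in Eq. (9) cancel the state dependence of the jump rates. Hence, for $0<n<N$ and any pump waveform,

$$
d\ell=(N+1)(w-\gamma)\,dt+dM',\qquad
d\mathcal V'=(N+1)^2\Big(\frac{w}{a_{n+1}}+\frac{\gamma}{a_n}\Big)dt,\tag{10}
$$

where $M'$ is a martingale with predictable quadratic variation $\mathcal V'$. If feedback keeps $\ell$ small, the mean pump must equal $\gamma$ up to the noise $M'$.

The protocol reads the sign of the inversion at intervals $\tau$. After a negative reading it applies a pump segment $w_+(t)\ge0$ of duration $\tau$, and after a positive reading a segment $w_-(t)\ge0$. We require only that, for some $0<g\le D$,

$$
\pm(N+1)\int_0^\tau(w_\pm-\gamma)\,dt\ge g,\qquad
(N+1)\int_0^\tau|w_\pm-\gamma|\,dt\le D.\tag{11}
$$

The detector has a resolution $\sigma$. For $|\ell|<\sigma$ its reading may be arbitrary. For $|\ell|\ge\sigma$ the reading is wrong with probability at most $p$, conditional on the past.

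We discard the first $K_0=j\lceil e(\ln N+2)/g\rceil$ segments, where $j$ is a positive integer. The estimate is the mean pump $\bar w$ over the next $K$ segments, of total duration $T=K\tau$. In the laboratory this is the mean of $u$, so $\gamma_r$ need not be calibrated. Reading a signal from averaged one-bit feedback is the principle of the sigma–delta modulator [13]. Holding a sensor on its transition by feedback is familiar from transition-edge detectors [14].

Our main result is the following bound. Assume $N\ge9$, $\sigma\ge2/N$ and $b\equiv\sigma+4D\le1$. Then, for any initial state, the root-mean-square error of $\bar w$ satisfies

$$
\Delta w\le\frac{\sqrt{8c\gamma T}+2b+5/\sqrt N+KD\sqrt P}{(N+1)\,T},\tag{12}
$$

where $c=\big[1-\big(\tfrac b2+\tfrac1{N+1}\big)^2\big]^{-1}$ and

$$
P=e^{-j}+(K_0+K)\left[p+2\exp\Big(-\frac{g^2}{25(\gamma\tau+D/N)}\Big)\right].\tag{13}
$$

For small $b$ and large $N$, the first term of Eq. (12) is the limit (4). The detector resolution adds an error of order $\sigma/(NT)$, which does not accumulate over the readings.

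*Realization and applications.*—We give two choices of segments for which the other terms are negligible.

The first scans at the constant speed $|\dot w|=r\Delta w_0$ throughout. It uses triangular segments $w_\pm=w_0\pm|\dot w|\min(t,\tau-t)$. If $|w_0-\gamma|\le|\dot w|\tau/8$, Eq. (11) holds with $g=(N+1)|\dot w|\tau^2/8$ and $D=3g$.

Fix $\gamma T$ and take $(\ln N)^3\ll R\ll N^2/L$. Choose $\gamma\tau=LR^{-2/3}$, $j=\lceil2L\rceil$ and $p\le R^{-2}$. Then $D=O(L^2R^{-1/3})$ and $K=O(R^{2/3}/L)$, and the exponent in Eq. (13) is of order $L^3$. Thus $P=O(R^{-4/3})$, and Eq. (12) becomes

$$
\Delta w\le\frac1N\sqrt{\frac{8\gamma}T}\,\Big[1+O\big(\sigma+L^2R^{-1/3}+N^{-1/2}\big)\Big].\tag{14}
$$

Faster scanning now brings the bound closer to the quantum limit.

The required $w_0$ is supplied by one pass of the fixed scan, with probability tending to one. Indeed, that pass has error of order $(RL)^{1/4}\gamma/N$, while the tolerance is of order $LR^{1/3}\gamma/N$. The pass and the discarded segments together take a time $O(R^{-1/3}\ln N/\gamma)\ll T$. Table I compares the protocols.

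| Protocol | One pass: $\Delta w/\Delta w_0$ | Time $T$: $\sqrt{\gamma T}\,\Delta w/\Delta w_0$ |
|---|---|---|
| Zero crossings, fits of Ref. [4] | $\sim R^{0.38}$ | $\sim\sqrt A\,R^{0.17}$ |
| Zero crossings, Eq. (6) | $0.65\,(R/L)^{1/2}$ | $0.67\sqrt A\,(R/L)^{1/4}$ |
| Balance estimator, Eq. (8) | $0.56\,(RL)^{1/4}$ | $\sqrt{AL/3}$ |
| Steered scan, Eq. (14) | – | $\sqrt{2/3}$ |
| Quantum limit, Eq. (4) | – | $\sqrt{2/3}$ |

TABLE I. Leading-order errors for $R=r/\gamma\gg1$.

The second choice needs no preliminary search. Suppose we know only that $xW\le\gamma\le(1-x)W$, for a pump rate $W$ and a fixed $0<x<1/2$. We switch the pump on and off, with $w_+=W$ and $w_-=0$. Equation (11) then holds with $D=(N+1)W\tau$ and $g=xD$.

Choose $D=\sigma$ with $N^{-1/2}\le\sigma\ll\sqrt{\gamma T}$, together with $j=\lceil4\ln N\rceil$ and $p\le N^{-4}$. The discarded time is $O(\ln^2N/(N\gamma))$, and the exponent in Eq. (13) is at least of order $\sqrt N$. For $\gamma T=O(1)$ this gives $P=O(N^{-5/2})$ and $KD\sqrt P=O(\gamma TN^{-1/4})$. The limit (4) is therefore attained as $N\to\infty$, uniformly over the prior range, whenever

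$$
\frac{\ln^2N}{N}\ll\gamma T=O(1).\tag{15}
$$

This includes the time needed to leave the ground state. The experiment can thus be shorter than the critical relaxation time $1/(2\gamma)$ by a factor of almost $N$.

These results are statements about Eq. (1). In the realization of Ref. [4], the cavities must follow both the atoms and the pump modulation, and individual decay must be negligible during $T$. Equation (8) assumes an ideal population record. Equation (12) assumes instantaneous readings and feedback, and its constants are not optimized. Real-time feedback on a nondestructively measured sign of $J_z$ has been demonstrated with cold atoms [15].

*Discussion.*—The power-law cost of fast scanning in this model comes from the zero-crossing estimator, which inherits the jitter of the switching time. The balance estimator removes this jitter. The remaining logarithm measures the time spent with almost all atoms in one level, and one-bit feedback removes it as well.

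The steered scan also outperforms the critical steady state itself. There $n$ is uniformly distributed and the mean of $a_n$ is $N(N+2)/6$. By Eq. (3), even perfect monitoring of that state cannot give an error below about $\sqrt{12\gamma/T}/N$. Extending Eq. (12) to individual decay and delayed feedback remains open.

### References

[1] V. Montenegro et al., Phys. Rep. **1134**, 1 (2025).

[2] M. M. Rams, P. Sierant, O. Dutta, P. Horodecki, and J. Zakrzewski, Phys. Rev. X **8**, 021022 (2018).

[3] R. Salvia, M. Mehboudi, and M. Perarnau-Llobet, Phys. Rev. Lett. **130**, 240803 (2023).

[4] Y. Shimshi and E. Shahmoon, *Critical quantum metrology beyond adiabaticity in collectively pumped superradiance*, arXiv:2408.12243.

[5] A. Poddar et al., arXiv:2610.37665.

[6] P. Sekatski and M. Perarnau-Llobet, Quantum **6**, 869 (2022).

[7] H. Yunoki and Y. Hasegawa, arXiv:2607.12264.

[8] W. Górecki, F. Albarelli, S. Felicetti, and R. Di Candia, arXiv:2612.51024.

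[9] K. Wan and R. Lasenby, arXiv:2108.11390.

[10] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[11] M. C. Torrent and M. San Miguel, Phys. Rev. A **38**, 245 (1988); N. G. Stocks, R. Mannella, and P. V. E. McClintock, Phys. Rev. A **40**, 5361 (1989).

[12] B. M. Bibby and M. Sørensen, Bernoulli **1**, 17 (1995).

[13] H. Inose, Y. Yasuda, and J. Murakami, IRE Trans. Space Electron. Telem. **8**, 204 (1962).

[14] K. D. Irwin, Appl. Phys. Lett. **66**, 1998 (1995).

[15] T. Vanderbruggen et al., Phys. Rev. Lett. **110**, 210503 (2013).

[16] L. M. Narducci, C. A. Coulter, and C. M. Bowden, Phys. Rev. A **9**, 829 (1974).

[17] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes* (Springer, 2003), Chap. VIII.

[18] G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, 1986), App. B.

## End Matter

*Derivation of the precision limit.*—Vary the rates as $\gamma\to\gamma e^{\theta/2}$ and $\gamma_r\to\gamma_re^{-\theta/2}$. Then $u_c\to u_ce^\theta$, so $\Delta w=\gamma\Delta\theta$. Represent all measurements and feedback by $\theta$-independent unitaries involving a memory, which also stores $u$.

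A time step of Eq. (1) is an isometry $\hat U$ with Kraus operators

$$
\hat k_-=\sqrt{\gamma\,dt}\,\hat J_-,\qquad \hat k_+=\sqrt{w\,dt}\,\hat J_+,\qquad \hat k_0=\big(1-\hat k_-^\dagger\hat k_--\hat k_+^\dagger\hat k_+\big)^{1/2}.
$$

Each $\hat k_i^\dagger\partial_\theta\hat k_i$ is Hermitian, so $\hat U^\dagger\partial_\theta\hat U=\frac12\partial_\theta(\hat U^\dagger\hat U)=0$. Different time steps therefore contribute orthogonal terms to the derivative of the global pure state $\Psi$. Also,

$$
(\partial_\theta\hat U)^\dagger\partial_\theta\hat U=\tfrac1{16}\big(\hat k_-^\dagger\hat k_-+\hat k_+^\dagger\hat k_+\big)+O(dt^2).
$$

Summing over steps bounds the quantum Fisher information by $4\|\partial_\theta\Psi\|^2=\mathcal N/4$. The quantum Cramér–Rao inequality gives Eq. (3).

*Statistics of the switching.*—For a fixed scan we use the coherent-state diffusion of superradiance [16], with the pump included. Let $Q\in[0,1]$ start at $0$ and have generator $\gamma\mathcal A_Q+w\mathcal A_{1-Q}$, where

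$$
\mathcal A_Q=-[NQ-(N-1)Q^2]\,\partial_Q+Q^2(1-Q)\,\partial_Q^2 .
$$

At each time, $n$ is distributed exactly as a binomial variable with $N$ trials and random success probability $Q$. To check this, set $\mu_k=\mathbb E\binom nk/\binom Nk$. Decay gives

$$
\dot\mu_k=-\gamma k\,[(N+1-k)\mu_k-(N-k)\mu_{k+1}],
$$

which is also the equation for $\mathbb EQ^k$ under $\gamma\mathcal A_Q$. The pump term follows from the reflection $n\to N-n$, $Q\to1-Q$.

Consider an upward pass, with time measured so that $N(w-\gamma)=vt$. In our limit $w/\gamma\to1$ uniformly. In the variable $y=Q/(1-Q)$, the generator at time $s$ is $\mathcal G_0+\mathcal G_1$, with

$$
\mathcal G_0=(vsy+w)\partial_y+wy\,\partial_y^2,\qquad
\mathcal G_1=(2wy+\gamma y^2)\partial_y+y^2(w+\gamma+\gamma y)\partial_y^2 .
$$

Fix $\lambda>0$ and an interval $[-t,t]$ within the pass. Define

$$
f(s,y)=\frac{e^{-B(s)y}}{1+\lambda h(s)},\qquad B(s)=\frac{\lambda e^{v(t^2-s^2)/2}}{1+\lambda h(s)},\qquad h(s)=\int_s^tw(s')\,e^{v(t^2-s'^2)/2}ds'.
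$$

Substitution shows that $(\partial_s+\mathcal G_0)f=0$ and $f(t,y)=e^{-\lambda y}$. The odd part of $w$ cancels in $h(-t)$, which equals

$$
m(t)=\gamma\sqrt{2\pi/v}\;e^{vt^2/2}\operatorname{erf}\big(t\sqrt{v/2}\big).
$$

For $|s|\le t$ we have $1/B\le1/\lambda+m$. Since $(By)^ke^{-By}$ is bounded, $|\mathcal G_1f|$ is at most a constant times $\gamma(1+1/B)$. Moreover,

$$
0\le f(-t,0)-f(-t,y)\le1-e^{-\lambda y}\le(1+\lambda)Q .
$$

Write $q=n/N$ and $\bar q=\mathbb Eq=\mathbb EQ$. Dynkin's formula on $[-t,t]$ now gives

$$
-\delta-(1+\lambda)\,\bar q(-t)\le\mathbb Ee^{-\lambda y_t}-\frac1{1+\lambda m(t)}\le\delta,\tag{16}
$$

where $\delta=C\gamma t\,[1+1/\lambda+m(t)]$ and $C$ is an absolute constant. The same bounds hold on downward passes after reflection, which exchanges $w$ and $\gamma$ and leaves $m(t)$ unchanged.

We also need Eq. (2) in the form

$$
dq=[vt\,q(1-q)+w(1-q)-\gamma q]\,dt+dM/N.\tag{17}
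$$

It implies $d\bar q/dt\le w$ for $t\le0$ and $d\bar q/dt\ge-\gamma$ for $t\ge0$.

Define $t_1$ and $t_2$ by $m(t_1)=L^{-4}$ and $m(t_2)=L^4$. Both equal $t_*[1+O(\ln L/L)]$, so $[-t_2,t_2]$ lies within the pass. Note that $\gamma t_*=O(\sqrt{L/R})$ is smaller than every power of $1/L$. The switch is confined to $[t_1,t_2]$, as follows.

(i) Use $1-Q\le\lambda+e^{1-\lambda y}$ and the upper bound in Eq. (16), with $\lambda=L^{-2}$. This gives $1-\bar q(t_2)=O(L^{-2})$, whatever happened earlier. By Eq. (17) the estimate persists to the end of the pass. Its reflected version shows that every upward pass begins with $\bar q=O(L^{-2})$, uniformly in the pass number.

(ii) By Eq. (17), $\bar q=O(L^{-2})$ then holds up to $t=0$. Use $Q\le1-e^{-y}$ and the lower bound in Eq. (16), with $\lambda=1$. This gives $\bar q(t_1)=O(L^{-2})$. Since $d\bar q/dt\ge-\gamma$, the same estimate holds on all of $[0,t_1]$.

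Now take times at which $m(t)\to1/z$, with $0<z<\infty$. By Eq. (16), $y_t$ converges in law to an exponential variable of mean $1/z$. Therefore

$$
\bar q\to1-ze^zE_1(z),\qquad \mathbb E[q(1-q)]\to(1+z)\,ze^zE_1(z)-z .
$$

The first limit is strictly decreasing in $z$, and $\bar q$ is nondecreasing for $t\ge0$ up to $O(\gamma t_*)$. Any crossing $\bar q=1/2$ therefore has $m\to1/z_0$, and hence $t\simeq t_*$. At the crossing, $\mathbb E[q(1-q)]\to(1-z_0)/2$ and $\operatorname{Var}q\to(2z_0-1)/4$. Equation (17) gives the slope $d\bar q/dt\simeq\Lambda_*(1-z_0)/2$. With $dw/dt=v/N$, this proves Eq. (6).

*Error of the balance estimator.*—Let $S=\int q(1-q)\,dt$ over one pass. By (i) and (ii), times outside $[t_1,t_2]$ contribute $O(t_*/L^2)=O(1/(L\Lambda_*))$ to $\mathbb ES$.

Next integrate Eq. (17) over $[t_1,t_2]$. The left side tends to $1$ in mean. The terms linear in $q$ contribute $O(\gamma t_*)$, and the martingale term has variance $O(\gamma t_*)$. On this interval $vt\simeq\Lambda_*$. Hence $\mathbb E|\Lambda_*S-1|\to0$, uniformly over the passes.

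Both $a_n$ and $a_{n+1}$ equal $N^2q(1-q)+O(N)$, and the remainder has relative weight $O(L/N)\to0$. Summing over passes gives, with convergence in mean for any $K$,

$$
\frac{\Lambda_*}{KN^2}\int_0^Ta_n\,dt\to1,\qquad\frac{\Lambda_*\mathcal V_T}{2\gamma KN^2}\to1 .\tag{18}
$$

We now use the martingale central limit theorem [17]. If the jumps are bounded by $1$, $s\to\infty$, and $\mathcal V_T/s^2\to1$ in probability, then $M_T/s$ converges to a standard Gaussian. Here $s^2=2\gamma KN^2/\Lambda_*\to\infty$. Together with Eqs. (7) and (18), and $\mathcal N=\mathbb E\mathcal V_T$, this proves Eq. (8).

*Error of the steered scan.*—Write $\nu=N+1$. Couple the experiment to an ideal one in which every reading taken at $|\ell|\ge\sigma$ is correct. The two differ with probability at most $(K_0+K)p$. We analyze the ideal experiment in four steps.

(a) *Arrival.* Let $t_a$ be the first time at which $|\ell|\le\sigma$. Such levels exist because $\sigma\ge2/N$. Suppose $\ell<-\sigma$ initially; the opposite case is analogous. Until $t_a$ only $w_+$ is applied. The drift of $\ell$ is at least $\nu(w-\gamma)$, including at $n=0$, where it equals $\nu w$. Optional stopping and Eq. (11) give

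$$
g\,(\mathbb Et_a/\tau-1)-D\le\sigma+H_N .
$$

Since $g+D+\sigma\le1$ and $H_N\le\ln N+1$, we obtain $\mathbb Et_a\le\tau(\ln N+2)/g$ from any starting level. Markov's inequality, applied to $j$ successive blocks of segments, yields $\Pr(t_a>K_0\tau)\le e^{-j}$.

(b) *Noise near half inversion.* Equation (9) gives $\ell_n-\ell_{n-1}\ge4/\nu$ and $\ell_{N-n}=-\ell_n$. Thus $|\ell_n|\le b$ implies $|n-N/2|\le b\nu/4$, and so

$$
a_n,\ a_{n+1}\ge\frac{\nu^2}{4c},\qquad c\le\frac{25}{16}.
$$

In particular $0<n<N$, and Eq. (10) applies. Let $t_e$ be the first time after $t_a$ at which $|\ell|>b$. We start $M'$ at $t_a$ and stop it at $t_e$. Its jumps are then at most $4c/\nu$, and $d\mathcal V'\le4c(w+\gamma)\,dt$. Over one segment, $\mathcal V'$ grows by at most $4c(2\gamma\tau+D/\nu)$.

For a martingale starting at zero, with jumps at most $J$ and predictable variation at most $V$, Bernstein's inequality [18] reads

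$$
\Pr(\sup|M|\ge g)\le2\exp\Big[-\frac{g^2}{2(V+Jg/3)}\Big].
$$

Here $2(V+Jg/3)\le25(\gamma\tau+D/N)$.

Let $\mathcal E$ be the event that the two experiments agree, that $t_a\le K_0\tau$, and that $M'$ stays within $g$ of its starting value in every segment. A union bound gives $\Pr(\mathcal E^c)\le P$.

(c) *Confinement.* On $\mathcal E$, every segment that ends after $t_a$ ends with $|\ell|\le\sigma+D+g$. This holds for the segment containing $t_a$, and for any segment that starts with $|\ell|<\sigma$, because $\ell$ moves by at most $D+g$.

If a segment starts with $\sigma\le\ell\le\sigma+D+g$, the drift lowers $\ell$ by between $g$ and $D$, and the noise changes it by at most $g$. The segment therefore ends between $\sigma-D-g$ and its starting value. Negative $\ell$ is symmetric, which completes the induction.

Within each segment, $|\ell|\le\sigma+2D+2g\le b$. The induction thus also shows that $t_e$ is never reached on $\mathcal E$.

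(d) *Error.* Let $Y$ be the increment of the stopped martingale $M'$ over the last $K$ segments. Set $Y=0$ unless $t_a\le K_0\tau<t_e$. On $\mathcal E$, integrating Eq. (10) gives

$$
\nu T\,|\bar w-\gamma|\le2b+|Y| .\tag{19}
$$

Taking the mean of Eq. (10) over the stopped interval that defines $Y$ gives $\nu\,\mathbb E\int(w-\gamma)\,dt\le2b+4c/\nu$. Therefore

$$
\mathbb EY^2\le4c\,\mathbb E\!\int(w+\gamma)\,dt\le8c\gamma T+\frac{4c}{\nu}\Big(2b+\frac{4c}\nu\Big)\le8c\gamma T+\frac{17}{\nu}.
$$

On $\mathcal E^c$, Eq. (11) still ensures $\nu T|\bar w-\gamma|\le KD$. Combining this with Eq. (19) by the triangle inequality for the root-mean-square norm proves Eq. (12).
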